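\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem{lemma}[Theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\gf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ub}{\overline\beta}
\newcommand{\lb}{\underline\beta}
\newcommand{\DG}{D_{\F G}}
\DeclareMathOperator{\rk}{rk}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\numberwithin{equation}{section}

\title{Characters and Homology Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that upper and lower homology growth agree over every field, provided each nontrivial finitely generated subgroup of the fundamental group has a character that is visible in finite quotients.
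This covers all residually torsion-free nilpotent and residually poly-$\zz$ fundamental groups.
For such groups we build the Linnell skew field out of finite index subgroups, and we prove an asymptotic converse to L\"uck's Mapping Torus Theorem, over fields and over $\zz$.
\end{abstract}

\maketitle

\section{Introduction}

Rational Betti numbers behave well in finite covers.
By L\"uck's Approximation Theorem \cite{l94a}, after dividing by the degree they converge to the $L^2$-Betti numbers along every residual tower of regular covers.
The proof is spectral, and it has no counterpart in characteristic $p$.
To measure what might go wrong, Avramidi, Okun and Schreve \cite{aos24} attach to a finite complex $X$ and a field $\F$ the \emph{upper} and \emph{lower homology growth}
\[
\ub_k(X;\F)=\inf_{X'\to X}\,\sup_{X''\to X'}\frac{b_k(X'';\F)}{\abs{X''\to X}},
\qquad
\lb_k(X;\F)=\sup_{X'\to X}\,\inf_{X''\to X'}\frac{b_k(X'';\F)}{\abs{X''\to X}}.
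\]
Here the covers are finite and $\abs{X''\to X}$ is the degree.
We have $\lb_k\le\ub_k$, with equality exactly when the normalized Betti numbers converge along the directed set of all finite covers.
Okun and Schreve \cite[Section 8]{os24} point out that no example with strict inequality is known.

When $G=\pi_1X$ is residually (amenable, locally indicable, residually finite), they identify the lower growth with the Betti numbers over the Linnell skew field $\DG$ \cite[Theorem 8.3]{os24}, using work of Jaikin-Zapirain \cite{j21}.
Upper growth is harder, because one has to control \emph{all} covers of some cover.
It has been reached through the machinery behind Kielak's virtual fibering theorem \cite{k20,f24}.
For virtually RFRS groups, Okun and Schreve showed that $\lb$ vanishes in a range of degrees $\le n$ if and only if $\ub$ does \cite[Theorem 8.4]{os24}.
Chen \cite[Corollary A.1]{c26} recently deduced from their Theorem 7.1 that $\lb=\ub$ for these groups.
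Both arguments use Novikov rings of finite index subgroups, so they need characters defined on such subgroups.
This already rules out every group containing the Heisenberg group.

In this paper we show that much less is needed.
It is enough to have characters on finitely generated subgroups, as long as the finite quotients of $G$ can approximately see them modulo large integers.
We call such groups \emph{profinitely indicable}; the definition is in Section~\ref{s:visible}.
The class contains
\begin{itemize}
\item all residually (amenable, locally indicable, residually finite) groups, and so all residually poly-$\zz$ groups and all finitely generated RFRS or residually torsion-free nilpotent groups;
\item all locally indicable groups whose finitely generated subgroups are separable.
\end{itemize}
It is closed under subgroups and under semidirect products with finitely generated kernel.

\begin{Theorem}\label{t:growth}
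Let $G$ be a profinitely indicable group and $\F$ any field.
Then the Linnell skew field $\DG$ exists.
If $X$ is a finite connected complex and $G$ has finite index in $\pi_1X$, then for all $k$
\[
\lb_k(X;\F)=\ub_k(X;\F)=\frac{b_k(\widetilde X;\DG)}{[\pi_1X:G]}.
\]
\end{Theorem}

We write $b^{(2)}_k(X;\F)$ for this common value.
The convergence is uniform over all fields and all local coefficient systems, see Theorem~\ref{t:rank}.
The skew field was previously known to exist for residually (amenable, locally indicable) groups \cite{j21}, and for all locally indicable groups in characteristic zero \cite{jl20}.
Its existence for all locally indicable groups is an open conjecture, see \cite{fgs26}.

The proof does not need all finite covers, only enough of them to see the characters.
This gives approximation along specific towers.

\begin{corollary}\label{c:ell}
Let $X$ be a finite connected complex with residually torsion-free nilpotent fundamental group $G$.
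Let $\ell$ be a prime, and let $X_i$ be the covers given by the lower $\ell$-central series of $G$.
Then for every field $\F$,
\[
\lim_{i\to\infty}\frac{b_k(X_i;\F)}{\abs{X_i\to X}}=b_k(\widetilde X;\DG).
\]
\end{corollary}

If $\F$ has characteristic $\ell$, this sequence is monotone \cite{blls14}.
The point of the corollary is that $\ell$ and the characteristic are unrelated.

The second theorem is about fibering.
The reason behind L\"uck's Mapping Torus Theorem \cite{l94b} is that the cyclic covers of a mapping torus have, up to homotopy, a bounded number of cells.
For RFRS groups, Kielak's theorem is a converse: vanishing $L^2$-Betti numbers come from a virtual fibering.
We show that for profinitely indicable groups, vanishing still comes from a shortage of cells.
Say that a chain complex $E_*$ \emph{dominates} $C_*$ if the identity of $C_*$ factors through $E_*$ up to chain homotopy.

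\begin{Theorem}\label{t:converse}
Let $X$ be a finite connected complex with virtually profinitely indicable fundamental group.
\begin{enumerate}
\item For every field $\F$ and $\eps>0$ there is a connected finite cover $X'$, of degree $d$, such that $C_*(\widetilde X;\F)$ is dominated over $\F\pi_1X'$ by a finite free complex of rank at most $(b_j^{(2)}(X;\F)+\eps)d$ in each degree $j$.
\item We have $b_j^{(2)}(X;\F)=0$ for all $j\le n$ and all fields $\F$ if and only if for every $\eps>0$ there is a connected finite cover $X'$, of degree $d$, such that $C_*(\widetilde X;\zz)$ is dominated over $\zz\pi_1X'$ by a finite free complex of rank at most $\eps d$ in each degree $j\le n$.
\end{enumerate}
\end{Theorem}

Conditions of this kind go back to the cheap rebuildings of Ab\'ert, Bergeron, Fr\k{a}czyk and Gaboriau \cite{abfg25} and their algebraic versions \cite{llmsu24}, where they are used to prove vanishing.
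Here they follow from vanishing.
We do not bound the norms of the maps involved.

The proof has three ingredients.
The first is a ring $\cR$ built from the finite index subgroups of $G$.
We consider maps $\F G\to\F G$ that are linear over some finite index subgroup $L$, call such a map small if it factors through a free $\F L$-module of rank much less than $[G:L]$, and pass to a completion.
Any identity in $\cR$ holds, up to a small error, in every sufficiently deep cover.
Rank completions of this sort were used for amenable groups by Elek \cite{e13}.

The second ingredient is that a visible character of a subgroup lets us sum its Laurent series inside $\cR$, by truncating Toeplitz matrices.
Similar truncations appear in Jaikin-Zapirain's natural extension of a rank function (see \cite{jl20}) and in \cite[Lemma 3.3]{c26}.

The third is an induction on the complexity of rational expressions.
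This idea is due to Hughes \cite{h70}.
It was reworked by Dicks, Herbera and S\'anchez \cite{dhs04}, and Jaikin-Zapirain and L\'opez-\'Alvarez \cite{jl20} used it inside the algebra of affiliated operators to prove the Atiyah conjecture for locally indicable groups.
We give a short self-contained version.
What is new is that it can be run inside $\cR$, in any characteristic, with the result that $\cR$ contains $\DG$.

We should be clear about what we do not prove.
We do not decide whether $\lb=\ub$ for every finite complex, and we say nothing about residual towers that fail to see the characters.
Also, the conclusion of Theorem~\ref{t:converse} is weaker than virtual fibering.

\section{Visible characters}\label{s:visible}

Let $G$ be a group.
Fix a nonempty family $\cL$ of finite index normal subgroups of $G$ such that any two members contain a third.
An \emph{$\cL$-set} is a nonempty finite $G$-set on which some member of $\cL$ acts trivially.
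By a \emph{character} we mean an epimorphism to $\zz$.

Let $H<G$ be finitely generated.
A character $\gf$ of $H$ is \emph{visible} if the following holds for infinitely many $n$.
For every finite $S\subset H$ and $\eps>0$ there are an $\cL$-set $\Omega$ and a function $u\colon\Omega\to\zz/n$ such that
\begin{equation}\label{e:visible}
u(h\omega)=u(\omega)+\gf(h)\quad\text{for all }h\in S
\end{equation}
holds for all but $\eps\abs\Omega$ points $\omega\in\Omega$.
By passing to a suitable orbit and pulling back, we can always take $\Omega=G/L$ with $L\in\cL$.

We say $G$ is \emph{$\cL$-indicable} if every nontrivial finitely generated subgroup has a visible character.
When $\cL$ consists of all finite index normal subgroups, we say $G$ is \emph{profinitely indicable}.
An $\cL$-indicable group is profinitely indicable, locally indicable and residually finite.

\begin{lemma}\label{l:visible}
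A character $\gf$ of $H$ is visible in each of the following cases.
\begin{enumerate}
\item\label{i:cont} For infinitely many $n$ there is $L\in\cL$ with $\gf(H\cap L)\subset n\zz$.
\item\label{i:amen} There is $K\triangleleft G$ with $K=\bigcap_{L\in\cL}KL$ such that $HK/K$ is amenable and $\gf(H\cap K)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{i:cont} Take $\Omega=G/L$, choose a point $\omega$ in each $H$-orbit, and set $u(h\omega)=\gf(h)\bmod n$.

\eqref{i:amen} The character descends to $A=HK/K$, and we replace $S$ by its image in $A$.
Given $\delta>0$, choose a finite nonempty $F\subset A$ with
\[
\abs{F\cap h^{-1}F}\ge(1-\delta)\abs{F\cup h^{-1}F}\quad\text{for all }h\in S.
\]
Choose $L\in\cL$ such that $F\cup S^{-1}F$ injects into $\Omega=G/KL$, and put a uniformly random linear order on $\Omega$.
Let $f(\omega)$ be the element $f\in F$ for which $f^{-1}\omega$ is least, and set $u(\omega)=\gf(f(\omega))\bmod n$.

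The element $h^{-1}f(h\omega)$ minimizes the same quantity over $h^{-1}F$.
With probability at least $1-\delta$, the minimum over $F\cup h^{-1}F$ is attained in $F\cap h^{-1}F$.
In that case $f(h\omega)=hf(\omega)$, so $u(h\omega)=u(\omega)+\gf(h)$.
Hence for some order, \eqref{e:visible} fails for at most $\delta\abs S\abs\Omega$ points.
\end{proof}

\begin{Prop}\label{p:examples}
\leavevmode
\begin{enumerate}
\item\label{i:res} Residually (amenable, locally indicable, residually finite) groups are profinitely indicable.
\item\label{i:nil} A finitely generated residually torsion-free nilpotent group is $\cL$-indicable, where $\cL$ consists of the normal subgroups of $\ell$-power index, for any prime $\ell$.
\item\label{i:lerf} A locally indicable group whose finitely generated subgroups are separable is profinitely indicable.
\item\label{i:ext} Subgroups of profinitely indicable groups are profinitely indicable.
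If $N$ and $Q$ are profinitely indicable and $N$ is finitely generated, then every semidirect product $N\rtimes Q$ is profinitely indicable.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $H$ be a nontrivial finitely generated subgroup.

For \eqref{i:res}, choose an amenable, locally indicable, residually finite quotient $G/K$ in which $H$ has nontrivial image.
Pull back a character of that image and apply Lemma~\ref{l:visible}\eqref{i:amen}.
The same argument proves \eqref{i:nil}, since finitely generated torsion-free nilpotent groups are residually finite $\ell$-groups \cite{g57}.

For \eqref{i:lerf}, let $\gf$ be any character of $H$, and let $\gf(t)=1$.
The subgroup $H_n=\gf^{-1}(n\zz)$ is finitely generated, so there is a finite index $L\triangleleft G$ with $t,\dots,t^{n-1}\notin LH_n$.
Then $H\cap L<H_n$, and Lemma~\ref{l:visible}\eqref{i:cont} applies.

In \eqref{i:ext}, the statement about subgroups follows by restricting actions.
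Let $G=N\rtimes Q$.
If $H$ has nontrivial image in $Q$, pull back a visible character of the image.
Otherwise $H<N$, and $H$ has a character which is visible in $N$.
Since $N$ is finitely generated, we can take the finite sets in the definition to be of the form $N/M$ with $M$ characteristic.
The action of $N$ on $N/M=G/(M\rtimes Q)$ extends to $G$.
\end{proof}

Finitely generated RFRS groups are residually (virtually abelian and locally indicable) \cite[Theorem 6.3]{os24}, so they fall under \eqref{i:res}.
Part \eqref{i:ext} leads outside the class in \eqref{i:res}, even virtually.
For example, let $F<SL_2(\zz)$ be free of finite index.
The kernel of any amenable quotient of $\zz^2\rtimes F$ meets $F$ nontrivially, so it contains a finite index subgroup of $\zz^2$.
Thus $\zz^2$ dies in every torsion-free amenable quotient, and the same argument applies to finite index subgroups.

\section{Small maps and towers}\label{s:towers}

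Let $k$ be a field or $\zz$.
We use right modules, so matrices over $kG$ act on columns from the left.
A map $a$ between finitely generated free $kG$-modules is \emph{virtually linear} if it is $kL$-linear for some $L\in\cL$.
Its \emph{size} is
\[
\abs a=\inf\Bigl\{\frac r{[G:L]}\;:\;L\in\cL,\ a\text{ factors $kL$-linearly through }(kL)^r\Bigr\}.
\]
A factorization through $(kL)^r$ is also a factorization through $(kL')^{r[L:L']}$ for any finite index $L'<L$.
Therefore
\begin{equation}\label{e:norm}
\abs{a+b}\le\abs a+\abs b\quad\text{and}\quad\abs{ab}\le\min(\abs a,\abs b).
\end{equation}
In particular, the size of a matrix is at most the sum of the sizes of its entries.
The identity map of $kG$ has size $1$, as one sees by tensoring a factorization with the trivial module.

\subsection{Normed algebras}
A \emph{normed algebra} is a unital $\F$-algebra $R$ with a function $\abs{\cdot}\colon R\to[0,1]$ which satisfies \eqref{e:norm}, vanishes only at $0$, and has $\abs1=1$.
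Then $\abs{a-b}$ is a metric, and the ring operations are continuous.

\begin{lemma}\label{l:inverse}
Let $R$ be a complete normed algebra.
If $xy_n\to1$ and $y_nx\to1$, then $x$ is a unit and $y_n\to x^{-1}$.
\end{lemma}

\begin{proof}
The identity $y_n-y_m=y_n(1-xy_m)+(y_nx-1)y_m$ shows that $(y_n)$ is Cauchy.
Its limit is an inverse of $x$.
\end{proof}

Let $\Lambda$ be the algebra of virtually linear maps $\F G\to\F G$.
It contains $\F G$, acting by left multiplication.
Let $\cR_\F$ be the algebra of sequences $(a_i)$ in $\Lambda$ modulo those with $\abs{a_i}\to0$, with the norm $\limsup\abs{a_i}$.
Constant sequences give a homomorphism $\F G\to\cR_\F$.

\begin{lemma}
$\cR_\F$ is a complete normed algebra.
\end{lemma}

\begin{proof}
Only completeness needs an argument.
Suppose that $\abs{a^{m+1}-a^m}<2^{-m}$ for all $m$.
Changing finitely many terms of each representative in turn, we can arrange that $\abs{a_i^{m+1}-a_i^m}\le2^{-m}$ for all $i$ and $m$.
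Then the diagonal sequence $(a_i^i)$ is the limit of the $a^m$.
\end{proof}

\subsection{Towers}
Let $R$ be a complete normed algebra, $\rho\colon H\to R^\times$ a homomorphism, and $\gf$ a character of $H$.
A \emph{$\gf$-tower of height $n$} is a family of orthogonal idempotents $e_j\in R$, indexed by $j\in\zz/n$, such that
\[
\sum_je_j=1,\qquad\abs{e_j}\le1/n,\qquad\rho(h)e_j=e_{j+\gf(h)}\rho(h)\quad\text{for all }h\in H.
\]

\begin{lemma}\label{l:tower}
If $\gf$ is a visible character of $H<G$, then $H\to\cR_\F^\times$ has $\gf$-towers of arbitrarily large height.
\end{lemma}

\begin{proof}
Let $n$ be as in the definition of visibility.
Exhaust $H$ by an increasing sequence of finite sets $S_i$.
Choose $u_i\colon G/L_i\to\zz/n$ satisfying \eqref{e:visible} for $S_i$ and $\eps=1/i$, and let $U_{ij}=\{g\in G:u_i(gL_i)=j\}$.

If $U\subset G$ is a union of cosets of some $L\in\cL$, then the coordinate projection $e_U$ of $\F G$ onto the span of $U$ lies in $\Lambda$.
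Its size is at most the density $\abs{U/L}/[G:L]$ of $U$, and $he_Uh^{-1}=e_{hU}$.
Let $e_j$ be the class of the sequence $(e_{U_{ij}})_i$.
These are orthogonal idempotents with sum $1$.

For $h\in S_i$, the symmetric difference of $hU_{ij}$ and $U_{i,j+\gf(h)}$ has density at most $1/i$.
So $he_jh^{-1}=e_{j+\gf(h)}$.
Since $\gf$ is onto, it also follows that the density of each $U_{ij}$ tends to $1/n$, and so $\abs{e_j}\le1/n$.
\end{proof}

The next lemma is the only use we make of towers.
Let $R((z))$ be the ring of Laurent series in a central variable, and define
\[
\tilde\rho\colon H\to R((z))^\times,\qquad\tilde\rho(h)=\rho(h)z^{\gf(h)}.
\]
The \emph{leading coefficient} of a nonzero series is its first nonzero coefficient.

\begin{lemma}\label{l:sum}
Suppose $\rho$ has $\gf$-towers of arbitrarily large height.
Then there are a subalgebra $\cS\subset R((z))$ containing $\tilde\rho(H)$ and a unital algebra homomorphism $\pi\colon\cS\to R$ such that:
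\begin{enumerate}
\item $\pi\circ\tilde\rho=\rho$;
\item if the leading coefficient of $a\in\cS$ is a unit of $R$, then $a$ is a unit of $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix one tower of height $n$ for each $n$ in an infinite set.
Call a series $a=\sum a_iz^i$ \emph{graded} if $a_ie_j=e_{j+i}a_i$ for all $i,j$ and all these towers.
The graded series form a subalgebra containing $\tilde\rho(H)$.
If a graded series has a unit as leading coefficient, then it is invertible by the geometric series, and its inverse is graded.

For a graded series $a$, use the tower of height $n$ to define
\[
\pi_n(a)=\sum_{0\le j,k<n}e_k\,a_{k-j}\,e_j\in R.
\]
The map $\pi_n$ is linear and $\pi_n(1)=1$.
Since $\pi_n(\tilde\rho(h))$ is the sum of the $\rho(h)e_j$ over those $0\le j<n$ with $0\le j+\gf(h)<n$, it converges to $\rho(h)$.

Suppose $a$ and $b$ are graded, and $a_i=b_i=0$ for $i<-c$, where $0\le c\le n$.
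Then
\[
\pi_n(ab)=\sum_{0\le j,k<n}\ \sum_{m\in\zz}e_k\,a_{k-m}b_{m-j}\,e_j,
\]
and $\pi_n(a)\pi_n(b)$ is the part of this sum with $0\le m<n$.
A nonzero term with $m<0$ has $j<c$, and a nonzero term with $m\ge n$ has $k\ge n-c$.
So the difference lies in $R(e_0+\dots+e_{c-1})+(e_{n-c}+\dots+e_{n-1})R$, and
\begin{equation}\label{e:toeplitz}
\abs{\pi_n(ab)-\pi_n(a)\pi_n(b)}\le2c/n.
\end{equation}

Let $\cS$ be the set of graded series $a$ for which $\pi_n(a)$ converges, and let $\pi(a)$ be the limit.
By \eqref{e:toeplitz}, $\cS$ is a subalgebra and $\pi$ is a homomorphism, and we have checked (1).
For (2), the estimate \eqref{e:toeplitz} shows that $\pi(a)\pi_n(a^{-1})$ and $\pi_n(a^{-1})\pi(a)$ both tend to $1$.
By Lemma~\ref{l:inverse}, $\pi_n(a^{-1})$ converges, so $a^{-1}\in\cS$.
\end{proof}

\section{Rational expressions}\label{s:expr}

In this section $G$ is a locally indicable group, and we fix a character $\gf_H$ of each nontrivial finitely generated subgroup $H$.
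A homomorphism $\rho$ from $G$ to the units of a complete normed $\F$-algebra $R$ is \emph{admissible} if, for every such $H$, it has $\gf_H$-towers of arbitrarily large height.
Let $D_\rho$ be the smallest subalgebra of $R$ which contains $\rho(G)$ and contains the inverse of each of its elements that is a unit of $R$.

\begin{Theorem}\label{t:field}
If $\rho$ is admissible, then $D_\rho$ is a skew field.
If $\rho'$ is also admissible, then there is an $\F$-algebra isomorphism $D_\rho\to D_{\rho'}$ taking $\rho(g)$ to $\rho'(g)$ for all $g\in G$.
\end{Theorem}

\subsection{Complexity}
We define monomials and expressions by a simultaneous recursion.
A \emph{monomial} is a formal product
\[
m=\lambda\,g_0\,y_1^{-1}g_1\cdots y_k^{-1}g_k,
\]
where $k\ge0$, $\lambda\in\F$, $g_a\in G$, and the $y_a$ are expressions.
We say the $y_a$ are \emph{inverted} in $m$.
An \emph{expression} is a finite, possibly empty, formal sum $x=m_1+\dots+m_l$ of monomials.
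We multiply monomials by concatenation, combining the scalars and the two adjacent group elements, and we multiply expressions by distributivity.
Nothing is ever cancelled.

A homomorphism $\rho$ from $G$ to the units of an $\F$-algebra gives a value $\rho(x)$ in the obvious way.
This value is \emph{defined} if every expression inverted in a monomial of $x$ has a defined value which is a unit.

The \emph{complexity} of a monomial or an expression is the ordinal given by
\[
c(m)=\omega^{c(y_1)}\oplus\dots\oplus\omega^{c(y_k)},\qquad
c(x)=\omega^{c(m_1)}\oplus\dots\oplus\omega^{c(m_l)},
\]
where $\oplus$ is the natural (Hessenberg) sum, and an empty sum is $0$.
We use three standard facts.
The natural sum is commutative, associative and strictly increasing in each variable.
A finite natural sum of ordinals less than $\omega^\gamma$ is less than $\omega^\gamma$.
Finally, every complexity $\gamma$ is less than $\epsilon_0$, so $\gamma<\omega^\gamma$.
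It follows that $c(y_a)<c(m)$, that $c(m_j)<c(x)$, and that $c(mm')=c(m)\oplus c(m')$.

An expression is \emph{reduced} if each of its monomials has the form
\[
\lambda\,y_1^{-1}\cdots y_k^{-1}g
\]
with all $y_a$ reduced, and its first monomial (if there is one) has $g=1$.
For a reduced expression $x$, let $H_x$ be the subgroup generated by all the group elements that occur in $x$, at any depth.

\begin{lemma}\label{l:reduce}
For every expression $x$ there are a reduced expression $x'$ with $c(x')=c(x)$ and an element $g\in G$ with the following property.
For every $\rho$, the value $\rho(x)$ is defined if and only if $\rho(x')$ is, and then $\rho(x)=\rho(x')\rho(g)$.
\end{lemma}

\begin{proof}
Write ${}^hy$ for the result of conjugating every group element in $y$ by $h$.
This operation preserves complexity and being reduced, and it conjugates values by $\rho(h)$.
By induction, replace each $y_a^{-1}$ by $h_a^{-1}(y_a')^{-1}$ with $y_a'$ reduced.
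Then move all group elements to the right end of each monomial, using $h\,y^{-1}=({}^hy)^{-1}h$.
Finally, factor out on the right the group element of the first monomial.
\end{proof}

\subsection{Expansions}
Call an expression $x$ \emph{decided} if one of the following holds for all admissible $\rho$ at once: $\rho(x)$ is undefined, $\rho(x)=0$, or $\rho(x)$ is a unit.
In the last two cases we say that $x$ is \emph{null} or a \emph{unit}, respectively.

\begin{lemma}\label{l:expand}
Let $H<G$ be nontrivial and finitely generated, and let $\gf=\gf_H$.
Let $x$ be a reduced expression with $H_x<H$ which is defined for all admissible $\rho$.
Suppose that all expressions of complexity less than $c(x)$ are decided.

Then there are expressions $x^{(i)}$, for $i\in\zz$, which are empty for $i\ll0$ and have the following properties.
\begin{enumerate}
\item\label{i:value} For every admissible $\rho$, with $\tilde\rho$, $\cS$ and $\pi$ as in Lemma~\ref{l:sum}, the values $\rho(x^{(i)})$ are defined, the value $\tilde\rho(x)$ is defined in $\cS$, and
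\[
\tilde\rho(x)=\sum_i\rho(x^{(i)})z^i,\qquad\pi(\tilde\rho(x))=\rho(x).
\]
\item If $\gf(H_x)=0$, then $x^{(0)}=x$ and all other $x^{(i)}$ are empty.
\item\label{i:drop} If $\gf(H_x)\ne0$, then $c(x^{(i)})<c(x)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $c(x)$.
First consider an expression $y$ which is inverted in a monomial of $x$.
It is a unit and $c(y)<c(x)$, so the lemma holds for $y$.
If $\gf(H_y)=0$, then $\tilde\rho(y)=\rho(y)$ is a unit of $\cS$, and its inverse is the value of the monomial $y^{-1}$.

Suppose that $\gf(H_y)\ne0$.
The $y^{(i)}$ have complexity less than $c(y)$, so each is null or a unit.
They are not all null, since $\pi(\tilde\rho(y))=\rho(y)\ne0$.
Let $v$ be the least index for which $y^{(v)}$ is a unit; it does not depend on $\rho$.
By Lemma~\ref{l:sum}, $\tilde\rho(y)$ is a unit of $\cS$, and
\[
\tilde\rho(y)^{-1}=z^{-v}\sum_{r\ge0}\Bigl(-\rho(y^{(v)})^{-1}\sum_{i>v}\rho(y^{(i)})z^{i-v}\Bigr)^r\rho(y^{(v)})^{-1}.
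\]
Multiplying out, each coefficient is the value of an expression which does not depend on $\rho$.
The monomials of this expression are, up to sign, products of copies of $(y^{(v)})^{-1}$ and of monomials of the $y^{(i)}$.
Each factor has complexity less than $\omega^{c(y)}$, and hence so does each product.

Next consider a monomial $m=\lambda y_1^{-1}\cdots y_k^{-1}g$ of $x$.
Call it \emph{homogeneous} if $\gf(H_{y_a})=0$ for all $a$.
In that case $\tilde\rho(m)=\rho(m)z^{\gf(g)}$, and we let $m$ contribute itself to $x^{(\gf(g))}$ and nothing to the other $x^{(i)}$.
If $m$ is not homogeneous, multiply the expansions of the $\tilde\rho(y_a)^{-1}$ found above.
Each coefficient of $\tilde\rho(m)$ is then the value of a finite sum of monomials of complexity less than
\[
\omega^{c(y_1)}\oplus\dots\oplus\omega^{c(y_k)}=c(m).
\]
This sum is the contribution of $m$, and it has complexity less than $\omega^{c(m)}$.

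Let $x^{(i)}$ be the sum of the contributions of the monomials of $x$ in degree $i$.
Then (2) is clear, and \eqref{i:value} holds because $\pi$ is a homomorphism with $\pi\circ\tilde\rho=\rho$.

For \eqref{i:drop}, every monomial $m$ contributes at most $\omega^{c(m)}$ to $c(x^{(i)})$, so it is enough to find one which contributes less.
A monomial which is not homogeneous will do.
If all monomials are homogeneous, then $\gf(H_x)\ne0$ forces $\gf(g)\ne0$ for one of them, while the first has $g=1$.
For each $i$, at least one of these two contributes nothing to $x^{(i)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:field}]
We show by transfinite induction on $c(x)$ that every expression $x$ is decided.
By Lemma~\ref{l:reduce} we can assume that $x$ is reduced.
The expressions inverted in its monomials are decided, so $\rho(x)$ is defined either for all admissible $\rho$ or for none.
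Assume the former.

If $H_x=1$, then $\rho(x)$ is a scalar, which is computed in $\F$ independently of $\rho$.
Otherwise, apply Lemma~\ref{l:expand} with $H=H_x$.
All the $x^{(i)}$ have smaller complexity, so each is null or a unit.
If all are null, then $\rho(x)=\pi(0)=0$ for every admissible $\rho$.
If not, the leading coefficient of $\tilde\rho(x)$ is a unit.
Then $\tilde\rho(x)$ is a unit of $\cS$, and $\rho(x)=\pi(\tilde\rho(x))$ is a unit for every admissible $\rho$.
So $x$ is decided.

The algebra $D_\rho$ is exactly the set of defined values of expressions, so it is a skew field.
Two expressions have the same value if and only if their difference is null, and this does not depend on $\rho$.
Hence $\rho(x)\mapsto\rho'(x)$ is a well-defined isomorphism.
\end{proof}

\section{Linnell skew fields}\label{s:linnell}

Let $G$ be locally indicable, and let $D$ be a skew field which contains $\F G$ and is generated by it.
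For $N<G$, write $D_N$ for the skew subfield generated by $\F N$.
Then $D$ is \emph{Hughes-free} if the following holds for every finitely generated $H<G$ and every character $\psi$ of $H$: if $N=\ker\psi$ and $\psi(t)=1$, then the powers of $t$ are linearly independent over $D_N$.

Hughes \cite{h70} proved that a Hughes-free skew field is unique up to an isomorphism fixing $\F G$.
By work of Gr\"ater \cite{g20}, it satisfies the stronger Linnell condition as well; see the discussion in \cite[Section 3]{os24}.
We denote it by $\DG$.

\begin{Theorem}\label{t:linnell}
If $G$ is $\cL$-indicable, then $\DG$ exists, and $\F G\to\cR_\F$ extends to an embedding $\DG\to\cR_\F$.
\end{Theorem}

\begin{proof}
Choose each $\gf_H$ to be visible.
By Lemma~\ref{l:tower} the natural map $\rho\colon G\to\cR_\F^\times$ is admissible, so $D=D_\rho$ is a skew field.
We have to check linear independence for \emph{all} characters, and not only for the chosen ones.
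Until we know that $\F G\to D$ is injective, $D_N$ denotes the skew subfield generated by the image of $\F N$.

Let $H$, $\psi$, $N$ and $t$ be as above, and suppose that $\sum_id_i\rho(t)^i=0$ is a finite sum with $d_i\in D_N$.
Choose an infinite field $\E\supset\F$.
For $\lambda\in\E^\times$, define
\[
\rho_\lambda\colon H\to\cR_\E^\times,\qquad\rho_\lambda(h)=\lambda^{\psi(h)}h.
\]
Since $\lambda$ is central, the towers given by Lemma~\ref{l:tower} over $\E$ are also towers for $\rho_\lambda$.
So $\rho_\lambda$ is admissible for the group $H$, where $\cR_\E$ is regarded as an $\F$-algebra.
Theorem~\ref{t:field}, applied to $H$, gives embeddings $\theta_\lambda\colon D_H\to\cR_\E$ with $\theta_\lambda(\rho(h))=\lambda^{\psi(h)}h$.
These all agree on $\rho(N)$, and hence on $D_N$.
Therefore
\[
\sum_i\lambda^i\,\theta_1(d_i)\,t^i=0\quad\text{for all }\lambda\in\E^\times.
\]
By the Vandermonde determinant every $\theta_1(d_i)t^i$ is zero, so every $d_i$ is zero.

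It remains to see that $\F G\to D$ is injective.
If not, choose a nonzero element $a$ of the kernel with support of minimal size, translated so that the support contains $1$.
It is not a scalar, so its support generates a nontrivial subgroup $H$.
Choose a character of $H$ and write $a=\sum a_it^i$ with $a_i\in\F N$.
At least two of the $a_i$ are nonzero, and by the previous paragraph they all lie in the kernel.
This contradicts minimality.
\end{proof}

We will use the theorem in the following way.
Given finitely many matrices over $\DG$, represent their entries by sequences in $\Lambda$, using constant sequences for elements of $\F G$.
Then any finite list of polynomial identities among the matrices holds for the $i$-th terms up to errors whose sizes tend to $0$.
So for any $\eps>0$, we can replace the matrices by virtually linear maps which satisfy the identities up to errors of size less than $\eps$.

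\section{Homology growth}\label{s:growth}

Let $A$ be a matrix over $\F G$, let $L<G$ have finite index, and let $V$ be a nonzero finite dimensional left $\F L$-module.
Regard $A$ as a map of free $\F L$-modules, and set
\[
\rk_VA=\frac{\rk_\F(A\otimes_{\F L}V)}{[G:L]\dim V}.
\]
Write $r_\F(A)$ for the rank of $A$ over $\DG$.

\begin{Theorem}\label{t:rank}
Let $G$ be $\cL$-indicable, $A$ a matrix over $\F G$, and $\eps>0$.
There is $L\in\cL$ such that
\[
\abs{\rk_VA-r_\F(A)}\le\eps
\]
for every finite index $L'<L$ and every nonzero finite dimensional $\F L'$-module $V$.
If $A$ is a matrix over $\zz G$, then a single $L$ works for all fields $\F$.
\end{Theorem}

\begin{proof}
Let $r=r_\F(A)$.
Over $\DG$ there are matrices with $A=BC$ and $PAQ=I_r$, where $C$ has $r$ rows.
By Theorem~\ref{t:linnell}, there are virtually linear maps $B'$, $C'$, $P'$, $Q'$ of the same shapes with
\[
\abs{A-B'C'}<\eps\quad\text{and}\quad\abs{I_r-P'AQ'}<\eps.
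\]
Choose $L\in\cL$ so that all four maps are $\F L$-linear and both errors factor through free $\F L$-modules of rank at most $\eps[G:L]$.
The same is then true for every finite index $L'<L$.
Now tensor with $V$.
Since $B'C'$ factors through $(\F G)^r$, the first estimate gives $\rk_VA\le r+\eps$.
The second gives $\rk_VA\ge r-\eps$.

Suppose $A$ is a matrix over $\zz G$, and assume $\eps<1$.
Make the construction over $\qq$.
The four maps and the two factorizations involve finitely many rational numbers, so they are defined over $\zz[1/N]$ for some $N$.
Thus $\abs{\rk_VA-r_\qq(A)}\le\eps$ over every field $\F$ whose characteristic is not a prime dividing $N$.
By the first part, $\rk_VA$ also comes arbitrarily close to the integer $r_\F(A)$, so $r_\F(A)=r_\qq(A)$.
For each prime $p$ dividing $N$, the construction over $\F_p$ handles all fields of characteristic $p$ in the same way.
Finally, choose a member of $\cL$ inside the finitely many subgroups obtained.
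\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:growth} and Corollary~\ref{c:ell}]
The skew field exists by Theorem~\ref{t:linnell}.
Let $C_*=C_*(\widetilde X;\F)$, a finite complex of free $\F G$-modules, and let $c_k$ be the rank of $C_k$.
Then
\[
b_k(\widetilde X;\DG)=c_k-r_\F(\partial_k)-r_\F(\partial_{k+1}).
\]
Apply Theorem~\ref{t:rank} to $\partial_k$ and $\partial_{k+1}$, and let $X'=\widetilde X/L$.
The chain complex of any finite cover $X''\to X'$ is $C_*\otimes_{\F L}V$ for a permutation module $V$, and $\abs{X''\to X}=[\pi_1X:G][G:L]\dim V$.
So
\[
\Bigl\lvert\,[\pi_1X:G]\,\frac{b_k(X'';\F)}{\abs{X''\to X}}-b_k(\widetilde X;\DG)\Bigr\rvert\le2\eps
\]
for every such cover, which proves the theorem.

For the corollary, let $\cL$ be as in Proposition~\ref{p:examples}\eqref{i:nil}.
Every member of $\cL$ contains a term of the lower $\ell$-central series, so the estimate applies to $X''=X_i$ for all large $i$.
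\end{proof}

The uniformity over fields also gives a statement about integral homology.

\begin{corollary}
Let $X$ and $G$ be as in Theorem~\ref{t:growth}.
Along the directed set of finite covers $X'\to X$, the minimal number of generators of $H_k(X';\zz)$, divided by the degree, converges to
\[
\frac1{[\pi_1X:G]}\,\max_p\bigl(c_k-r_\qq(\partial_k)-r_{\F_p}(\partial_{k+1})\bigr).
\]
\end{corollary}

\begin{proof}
The minimal number of generators is $\max_p\dim H_k(X';\zz)\otimes\F_p$.
This dimension is the number of $k$-cells of $X'$, minus the rational rank of $\partial_k$, minus the mod $p$ rank of $\partial_{k+1}$.
Apply the last statement of Theorem~\ref{t:rank}.
\end{proof}

\section{A converse to the Mapping Torus Theorem}\label{s:converse}

To dominate a complex by a small one, it is enough to find a small map which is homotopic to the identity.

\begin{lemma}\label{l:dominate}
Let $C_*$ be a chain complex over any ring, concentrated in degrees $0,\dots,m$.
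Let $p\colon C_*\to C_*$ be a chain map homotopic to the identity, and suppose that each $p_j$ factors through a module $E_j$.
Then there is a differential on $E_*$ for which $E_*$ dominates $C_*$.
\end{lemma}

\begin{proof}
Write $p_j=\beta_j\alpha_j$ with $\alpha_j\colon C_j\to E_j$, and set
\[
d_j=\alpha_{j-1}\partial\beta_j,\qquad f_j=\alpha_jp^{m-j},\qquad g_j=p^j\beta_j.
\]
Since $p$ commutes with $\partial$, we have $d^2=0$, $df=f\partial$ and $gd=\partial g$.
The composition $gf=p^{m+1}$ is homotopic to the identity.
\end{proof}

For the next two propositions, $G$ is $\cL$-indicable and all homotopies are virtually linear.

\begin{Prop}\label{p:field}
Let $C_*$ be a finite complex of finitely generated free $\F G$-modules, and let $\eps>0$.
There is a homotopy $s$ such that $p=1-\partial s-s\partial$ satisfies
\[
\abs{p_j}<b_j(C_*;\DG)+\eps\quad\text{for all }j.
\]
\end{Prop}

\begin{proof}
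Over a skew field, a complex is homotopy equivalent to its homology.
So there are matrices over $\DG$ with $1-\partial s_j-s_{j-1}\partial=\beta_j\alpha_j$, where $\alpha_j$ has $b_j=b_j(C_*;\DG)$ rows.
By Theorem~\ref{t:linnell}, we can replace them by virtually linear maps for which these identities hold up to errors of size less than $\eps$.
The new map $\beta_j\alpha_j$ factors through $(\F G)^{b_j}$, so it has size at most $b_j$.
\end{proof}

Over $\zz$ we first clear denominators, and then use the primes which divide them.

\begin{Prop}\label{p:integral}
Let $C_*$ be a finite complex of finitely generated free $\zz G$-modules.
Suppose that $b_j(C_*;\DG)=0$ for all $j\le n$ and all prime fields $\F$.
Then for every $\eps>0$ there is a virtually linear chain map $p$, homotopic to the identity, with $\abs{p_j}<\eps$ for all $j\le n$.
\end{Prop}

\begin{proof}
Let $\delta=\eps/5$.
All size estimates below are over $\zz$ and in degrees at most $n$.

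Apply Proposition~\ref{p:field} over $\qq$, and clear the denominators in the homotopy and in the factorizations.
This gives an integer $N\ge1$ and an integral homotopy $\sigma$ with
\begin{equation}\label{e:N}
N=\partial\sigma+\sigma\partial+e',\qquad\abs{e'}<\delta.
\end{equation}

Write $N=\ell_1\cdots\ell_m$ as a product of primes.
Apply Proposition~\ref{p:field} over each $\F_{\ell_i}$, and lift the homotopy and the factorizations to $\zz$.
We obtain chain maps $q_i$, homotopic to the identity, such that in degrees at most $n$
\[
q_i=\ell_iv_i+e_i,\qquad\abs{e_i}<\delta/m.
\]
Let $q=q_1\cdots q_m$ and $v=v_1\cdots v_m$ (both are $1$ if $N=1$).
Then $q$ is a chain map homotopic to the identity, and by \eqref{e:norm}
\begin{equation}\label{e:q}
q=Nv+e,\qquad\abs e<\delta,
\end{equation}
in degrees at most $n$.
The map $v$ need not be a chain map.
However, $w=\partial v-v\partial$ satisfies $Nw=e\partial-\partial e$, so $\abs{Nw}<2\delta$.

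Set $\tau_j=q\sigma v$ for $j\le n$ and $\tau_j=0$ for $j>n$, and let $p=q^2-\partial\tau-\tau\partial$.
This is a chain map homotopic to the identity.
In degrees at most $n$, equations \eqref{e:N} and \eqref{e:q} give
\[
q^2=q(\partial\sigma+\sigma\partial+e')v+qe.
\]
Therefore
\[
p=q\sigma w+qe'v+qe=v\sigma(Nw)+e\sigma w+qe'v+qe,
\]
which has size less than $5\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:converse}]
Let $G<\pi_1X$ be profinitely indicable of finite index, and regard $C_*(\widetilde X)$ as a complex over $G$.
Take $p$ from Proposition~\ref{p:field} for (1), or from Proposition~\ref{p:integral} for the forward implication in (2).
Choose $L$ so that $p$ and its homotopy are $L$-linear, and so that the bounds on $\abs{p_j}$ are realized by factorizations over $L$.
In case (2), use the trivial factorization through $C_j$ in degrees $j>n$.
Now apply Lemma~\ref{l:dominate}, with $X'=\widetilde X/L$.

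For the other implication in (2), tensor the domination with a permutation module over $\F$.
This shows that every finite cover $X''$ of $X'$ has $b_j(X'';\F)\le\eps\abs{X''\to X}$ for $j\le n$.
So $\ub_j(X;\F)=0$, and Theorem~\ref{t:growth} finishes the proof.
\end{proof}

As an example, let $M$ be a finite volume hyperbolic manifold of odd dimension with virtually RFRS fundamental group.
Chen \cite[Theorem 1.1]{c26} proved that $b^{(2)}_j(M;\F)=0$ for all $j$ and all fields $\F$.
So a compact core of $M$ satisfies the integral conclusion of Theorem~\ref{t:converse} in all degrees, as it would if $M$ virtually fibered over the circle.
Whether every such $M$ virtually fibers remains open \cite{k25}.

\end{document}
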